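\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CP}{\mathrm{C}\Phi}
\newcommand{\Z}{\mathbf Z}
\newcommand{\SL}{\mathrm{SL}(2,\mathbf Z)}
\newcommand{\Mt}{\widetilde M}

\begin{document}

\title[Principal parts and colored Frobenius partitions]{Principal Parts and the Chan--Wang--Yang Theorem on Colored Generalized Frobenius Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\ge5$ be a prime. A theorem of Chan, Wang and Yang compares the number of $\ell$-colored generalized Frobenius partitions of $n$ with $p(n/\ell)+\ell p(\ell n-(\ell^2-1)/24)$, where $p(n)$ is the partition function. We give a short proof of the whole theorem. It uses no Gauss sums and no Sturm verification, it explains the moduli $170$, $266$ and $506$ in the statement, and it includes proofs of the congruences quoted in the original argument.
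\end{abstract}

\maketitle

\section{Introduction}

Write $p(n)$ for the number of partitions of $n$, with $p(0)=1$ and $p(x)=0$ unless $x$ is a non-negative integer. Cutting the Ferrers diagram along its diagonal encodes a partition of $n$ as a Frobenius symbol
$$\begin{pmatrix}a_1&\cdots&a_d\\ b_1&\cdots&b_d\end{pmatrix},\qquad n=d+\sum_{i=1}^d(a_i+b_i),$$
in which each row lists a set of $d$ non-negative integers. G.E. Andrews \cite{Andrews} allowed each row to be a set of $d$ elements taken from $k$ differently colored copies of the non-negative integers. The resulting arrays are the $k$-colored generalized Frobenius partitions of $n$, and their number is denoted by $c\phi_k(n)$. For example, $c\phi_1(n)=p(n)$. Also $c\phi_k(1)=k^2$, since here one only chooses colors for two zeros.

Let $q=e^{2\pi i\tau}$, $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$, $\eta(\tau)=q^{1/24}(q;q)_\infty$ and $\Delta=\eta^{24}$. From the Jacobi triple product identity, Andrews \cite[Theorem 5.2]{Andrews} obtained
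\begin{equation}\label{theta}
\CP_k(q):=\sum_{n=0}^\infty c\phi_k(n)q^n=\frac1{(q;q)_\infty^k}\sum_{\substack{x\in\Z^k\\ x_1+\cdots+x_k=0}}q^{|x|^2/2}.
\end{equation}

Throughout, $\ell\ge5$ is a prime and
$$\delta=\frac{\ell^2-1}{24},\qquad \nu=\frac{\ell-1}2,\qquad m=\delta-\nu=\frac{(\ell-1)(\ell-11)}{24}.$$
L.W. Kolitsch \cite{K89,K91} proved that
$$c\phi_\ell(n)=p(n/\ell)+\ell p(\ell n-\delta)\qquad(\ell=5,7,11).$$
This says that for these three primes the functions
$$f_\ell(\tau)=(q^\ell;q^\ell)_\infty\CP_\ell(q)\quad\text{and}\quad g_\ell(\tau)=1+\ell(q^\ell;q^\ell)_\infty\sum_{n=1}^\infty p(\ell n-\delta)q^n$$
coincide. H.H. Chan, L. Wang and Y. Yang \cite[Theorem 4.1]{CWY} treated all primes. For $\ell\ge13$ put
\begin{equation}\label{h}
e_\ell(\tau)=2\ell^{(\ell-11)/2}\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)^{\ell-11},\qquad h_\ell=f_\ell-g_\ell-e_\ell .
\end{equation}
They showed that $h_{13}=0$. For $\ell\ge17$ they found the orders of $h_\ell$ at the cusps and described $h_\ell$ modulo $\ell^2$. They also discovered that $h_{17}$, $h_{19}$ and $h_{23}$ are divisible by $170$, $266$ and $506$. The full statement is Theorem \ref{main} below.

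The proof in \cite{CWY} expands $f_\ell-g_\ell$ at both cusps of $\Gamma_0(\ell)$, using the multiplier system of $\eta$ and a Gauss sum at the cusp $0$. The three divisibilities are verified by Sturm's criterion. The description modulo $\ell^2$ is deduced from three outside results, due to Andrews \cite[Corollary 10.2]{Andrews}, to J.-P. Serre (see \cite[Corollary 5.15.1]{AB3}), and to S. Ahlgren and M. Boylan \cite{AhBo}. Later Z.S. Aygin and K.D. Nguyen \cite{AN} extended the relation between $c\phi_k(n)$ and $p(n)$ to squarefree $k$ prime to $6$, by way of Eisenstein series and Gauss sums in $k-1$ variables.

We keep from \cite{CWY} the idea of passing to the cusp $0$ by Poisson summation. Our observation is that only the \emph{principal part} there is needed, and that it controls congruences as well as identities. The constant term, which is what requires the multiplier system and the Gauss sum, is never computed. Kolitsch's identities, the identity $h_{13}=0$ and the divisibilities by $10$, $14$ and $22$ all become instances of one lemma. The moduli above turn out to be $2\ell(\ell-12)$, and the factor $\ell-12$ comes from the binomial theorem.

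In Section 2 we find the principal part and prove that lemma. In Section 3 we prove what is needed modulo $\ell^2$. Andrews' congruence is obtained in the general form
\begin{equation}\label{gen}
c\phi_{k}(n)\equiv c\phi_{k/p}(n/p)\pmod{p^{2\alpha}}\qquad(p\text{ prime},\ \alpha\ge1,\ p^\alpha\mid k),
\end{equation}
where $c\phi_k(x)=0$ for $x\notin\Z$. This is \cite[Theorem 5.3]{CWY}, derived there from a congruence of Kolitsch \cite{K87}, and we prove it in a few lines. The two other outside results are replaced by a single filtration count, adapted from I. Kiming and J.B. Olsson \cite{KO} and from \cite{AhBo}. In Section 4 we deduce the theorem. Apart from \eqref{theta}, we quote only general facts about modular forms, each stated where it is used.

\section{Modular properties of $f_\ell$ and $g_\ell$}

By a \emph{modular function} we mean a $\Gamma_0(\ell)$-invariant function $H$ that is holomorphic on the upper half-plane and meromorphic at the cusps $\infty$ and $0$. Then
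$$H^*(\tau):=H\left(-\frac1{\ell\tau}\right)$$
is also a modular function, and its order in $q$ is the order of $H$ at $0$. The principal part of a Laurent series in $q$ is the sum of its terms with negative exponent. We write $(\sum c_nq^n)|U=\sum c_{\ell n}q^n$.

We use $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ and the following standard facts.
\begin{enumerate}[(A)]
\item Let $\Lambda$ be a positive definite even lattice of rank $2\nu$, determinant $D$ and level $N$, with dual $\Lambda'$. Then $\theta_\Lambda=\sum_{x\in\Lambda}q^{|x|^2/2}$ lies in $M_\nu\big(\Gamma_0(N),\big(\frac{(-1)^\nu D}{\cdot}\big)\big)$, and $\theta_\Lambda(-1/\tau)=D^{-1/2}(\tau/i)^\nu\theta_{\Lambda'}(\tau)$. See \cite[Corollary 4.9.5]{Miyake} and \cite[Chapter VII, Proposition 16]{Course}.
\item If $a+b$ is even and $24\mid a+\ell b$, then $\eta(\tau)^a\eta(\ell\tau)^b$ transforms on $\Gamma_0(\ell)$ with weight $(a+b)/2$ and character $\big(\frac{(-1)^{(a+b)/2}\ell^{|b|}}{\cdot}\big)$. Its orders at $\infty$ and $0$ are $(a+\ell b)/24$ and $(\ell a+b)/24$. See \cite[Theorems 1.64 and 1.65]{Ono}.
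\item The operator $U$ preserves each space $M_k(\Gamma_0(\ell),\chi)$. See \cite[Proposition 2.22]{Ono}.
\end{enumerate}

The lattice $\Lambda=\{x\in\Z^\ell: \sum x_i=0\}$ has rank $2\nu$, determinant $\ell$ and level $\ell$. By \eqref{theta} and the definitions,
\begin{equation}\label{quot}
f_\ell=\frac{\eta(\ell\tau)}{\eta(\tau)^\ell}\,\theta_\Lambda,\qquad
g_\ell=1+\ell\,\frac{\eta(\ell\tau)}{\eta(\tau)^\ell}\cdot\left(\frac{\eta(\ell\tau)^\ell}{\eta(\tau)}\Big|U\right);
\end{equation}
the second expression is the one used in \cite{AN}. By (A)--(C), the forms $\theta_\Lambda$, $\eta(\tau)^\ell/\eta(\ell\tau)$ and $(\eta(\ell\tau)^\ell/\eta(\tau))|U$ have the same weight and character. Hence $f_\ell$ and $g_\ell$ are modular functions. Both lie in $1+q\Z[[q]]$.

Let $R$ be the ring obtained from the ring of all algebraic integers by inverting $\ell$.

\begin{lemma}\label{principal}
The $q$-expansions of $f_\ell^*$ and $g_\ell^*$ have coefficients in $R$, and
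\begin{equation}\label{pp}
f_\ell^*-g_\ell^*=q^{-m}(q;q)_\infty\big(2+(\ell-1)q^{\nu-1}+O(q^\nu)\big)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{quot} and (A),
\begin{equation}\label{fstar}
f_\ell^*=\frac{q^{-\delta}(q;q)_\infty}{\ell\,(q^\ell;q^\ell)_\infty^\ell}\,\theta_{\Lambda'}(\ell\tau).
\end{equation}
Each vector of $\Lambda'$ is the orthogonal projection of exactly one $x\in\Z^\ell$ whose sum $d=\sum x_i$ satisfies $|d|\le\nu$. It contributes $q^{(\ell|x|^2-d^2)/2}$ to $\theta_{\Lambda'}(\ell\tau)$. Now $|x|^2-|d|$ is even and non-negative. If it is positive, the exponent is at least $\ell$. If it is zero, then $x$ has $|d|$ entries equal to the sign of $d$ and all others zero. Therefore
\begin{align*}
\theta_{\Lambda'}(\ell\tau)&=1+2\sum_{d=1}^\nu\binom\ell d q^{d(\ell-d)/2}+O(q^\ell)\\
&=1+2\ell q^\nu+\ell(\ell-1)q^{\ell-2}+O(q^{\ell-1}),
\end{align*}
since terms with $d\ge3$ occur only for $\ell\ge7$, and then $3(\ell-3)/2\ge\ell-1$.

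Next let $u(\tau)=\eta(\ell^2\tau)/\eta(\tau)$, so that $g_\ell=1+\ell\,(u|U)=1+\sum_{k=0}^{\ell-1}u((\tau+k)/\ell)$. Then
$$g_\ell^*=1+\sum_{k=0}^{\ell-1}u(\tau_k),\qquad \tau_k=\frac k\ell-\frac1{\ell^2\tau}.$$
The term with $k=0$ is
\begin{equation}\label{gstar}
u(\tau_0)=\frac{\eta(\tau)}{\ell\,\eta(\ell^2\tau)}=\frac{q^{-\delta}(q;q)_\infty}{\ell\,(q^{\ell^2};q^{\ell^2})_\infty}.
\end{equation}
For $k\ne0$ choose integers $k'$ and $a$ with $kk'-a\ell=1$. The matrix $\left(\begin{smallmatrix}k&a\\ \ell&k'\end{smallmatrix}\right)$ sends $\tau-k'/\ell$ to $\tau_k$, and so
$$u(\tau_k)^{24}=\frac{\Delta(k\ell-1/\tau)}{\Delta(\tau_k)}=\frac{\Delta(\tau)}{\ell^{12}\Delta(\tau-k'/\ell)}.$$
Thus $u(\tau_k)$ is a root of unity times $\ell^{-1/2}(q;q)_\infty/(\omega q;\omega q)_\infty$, where $\omega=e^{-2\pi ik'/\ell}$. It lies in $R[[q]]$ and does not affect the principal part. Subtracting \eqref{gstar} from \eqref{fstar} gives \eqref{pp}.
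\end{proof}

The next lemma is an elementary case of the $q$-expansion principle (compare \cite{Katz}). We prove it by the classical argument for the integrality of modular equations.

\begin{lemma}\label{transfer}
Let $H$ be a modular function with $H\in qR[[q]]$ and $H^*\in R((q))$. Let $\mathfrak p$ be a prime ideal of $R$, possibly $\mathfrak p=0$. If the principal part of $H^*$ vanishes modulo $\mathfrak p$, then $H\equiv0\pmod{\mathfrak p}$.
\end{lemma}

\begin{proof}
The group $\SL$ permutes the $\ell+1$ functions
$$H(\tau)\quad\text{and}\quad H\left(\frac{-1}{\tau+k}\right)=H^*\left(\frac{\tau+k}\ell\right),\quad 0\le k<\ell.$$
Their elementary symmetric functions are therefore polynomials in the modular invariant $j=q^{-1}+744+\cdots$, with coefficients in $R$. Modulo $\mathfrak p$ none of the $\ell+1$ expansions contains a negative power of $q$, so these polynomials reduce to constants. Hence the reduction of $H$ is a root of a monic polynomial over the integral domain $R/\mathfrak p$. But the powers of a non-zero series without constant term have distinct orders, and so are linearly independent. The reduction of $H$ must be zero.
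\end{proof}

\section{Congruences for $c\phi_k(n)$ and $p(\ell n-\delta)$}

\subsection{The function $c\phi_k(n)$}

We prove \eqref{gen} by the logarithmic device familiar from Jacobsthal-type congruences for binomial coefficients. F.G. Garvan and J.A. Sellers \cite{GS} reduced the same infinite product modulo $p$.

\begin{theorem}\label{cong}
If $p$ is a prime, $\alpha\ge1$ and $p^\alpha\mid k$, then
$$\CP_k(q)\equiv\CP_{k/p}(q^p)\pmod{p^{2\alpha}}.$$
\end{theorem}

\begin{proof}
Write $(z;q)_\infty^k=\sum_{d\ge0}a_{k,d}(q)z^d$. The series $(-1)^da_{k,d}(q)$ counts rows of length $d$ by their sum, so
\begin{equation}\label{squares}
\CP_k(q)=\sum_{d\ge0}q^da_{k,d}(q)^2 .
\end{equation}
From $\log(z;q)_\infty=-\sum_{i\ge1}z^i/(i(1-q^i))$ we obtain
$$(z;q)_\infty^k=(z^p;q^p)_\infty^{k/p}\exp(-kL),\qquad L=\sum_{p\nmid i}\frac{z^i}{i(1-q^i)},$$
and $L$ has $p$-integral coefficients. Put $M=p^{2\alpha}$ if $p$ is odd and $M=2^{2\alpha-1}$ if $p=2$. Since $\operatorname{ord}_p(s!)\le(s-1)/(p-1)$, the number $k^s/s!$ is $p$-adically divisible by $M$ for all $s\ge2$. Hence $\exp(-kL)\equiv1-kL\pmod M$. As $L$ contains only exponents of $z$ prime to $p$, it follows that
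$$a_{k,d}(q)\equiv0\pmod{p^\alpha}\ \text{ if }p\nmid d,\qquad a_{k,pd}(q)\equiv a_{k/p,d}(q^p)\pmod M.$$
After squaring, both congruences hold modulo $p^{2\alpha}$, also when $p=2$. Substitution in \eqref{squares} finishes the proof.
\end{proof}

\subsection{The function $p(\ell n-\delta)$}

Let $\Mt_k\subset\mathbf F_\ell[[q]]$ consist of the reductions of the weight $k$ forms on $\SL$ with integer coefficients. The filtration $w(F)$ of a non-zero reduction $F$ is the least $k$ with $F\in\Mt_k$. Let $\theta=q\,d/dq$. We recall the following from \cite[\S\S1.2, 2.1, 2.2]{Serre} and \cite{SwD}.
\begin{enumerate}[(i)]
\item $\Mt_k\subset\Mt_{k+\ell-1}$. If $0\ne F\in\Mt_k$, then $w(F)\equiv k\pmod{\ell-1}$ and $w(F^s)=s\,w(F)$ for $s\ge1$.
\item $\theta\Mt_k\subset\Mt_{k+\ell+1}$. If $\theta F\ne0$, then $w(\theta F)=w(F)+\ell+1$ exactly when $\ell\nmid w(F)$.
\item $\Mt_k|U\subset\Mt_k$, because $U$ agrees with the Hecke operator $T_\ell$ modulo $\ell$.
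\end{enumerate}
The integral bases of forms $\Delta^sE_4^aE_6^b$ give one more fact.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item An element of $\Mt_k$ that is $O(q^s)$ lies in $\Delta^s\Mt_{k-12s}$. Moreover, $\Mt_k=0$ for $k<0$, and $\Mt_4$ is spanned by $E_4=1+240q+\cdots$.
\end{enumerate}

The study of the first fall in filtration below, and the comparison with $E_4\Delta^\delta$, come from \cite{KO} and \cite{AhBo}, where they serve to rule out Ramanujan congruences. By following the cycle to its end we get the weight and the non-vanishing at once.

\begin{lemma}\label{filtration}
For $\ell\ge13$, the reduction of $\Delta^\delta|U$ modulo $\ell$ is non-zero and has filtration $\ell-1$.
\end{lemma}

\begin{proof}
Let $G$ be the reduction of $\Delta^\delta$. Since $24\delta\equiv-1\pmod\ell$, we have $G=q^\delta(1+q+\cdots)$, and every $\theta^sG$ has order exactly $\delta$. By (iv), $w(\theta^sG)\ge12\delta$ and $w(G)=12\delta=\nu(\ell+1)$. By (ii), $w(\theta^sG)=(\nu+s)(\ell+1)$ for $0\le s\le\nu+1$. The last of these values is $\ell(\ell+1)$, so the next filtration falls short of
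$$(\ell+1)^2=12\delta+4+(\nu+3)(\ell-1)$$
by a positive multiple of $\ell-1$. Thus
\begin{equation}\label{fall}
w(\theta^{\nu+2}G)=12\delta+4+t(\ell-1)\quad\text{with}\quad 0\le t\le\nu+2 .
\end{equation}

If $t=0$, then $\theta^{\nu+2}G=\delta^{\nu+2}E_4G$ by (iv). The coefficients of $q^{\delta+1}$ give $(\delta+1)^{\nu+2}\equiv241\,\delta^{\nu+2}$, that is,
$$(-23)^{\nu+2}\equiv241\pmod\ell .$$
This is false for $\ell=23$. For other $\ell$ the left side is $\pm529$ by Euler's criterion, so $\ell$ divides $288$ or $770$. That is impossible for $\ell\ge13$. Hence $t\ge1$.

The filtration \eqref{fall} is congruent to $\nu+4-t$ modulo $\ell$. The integers $\nu+4-t+s$ with $0\le s\le\nu-3$ lie between $2$ and $\ell-1$. So each of the next $\nu-2$ applications of $\theta$ adds $\ell+1$, and
$$w(\theta^{\ell-1}G)=12\delta+4+t(\ell-1)+(\nu-2)(\ell+1)=(\ell-1)(\ell-1+t).$$
This exceeds $w(G)=(\ell-1)(\nu+1)$ by a positive multiple of $\ell-1$. Now
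$$(G|U)^\ell=G-\theta^{\ell-1}G,$$
as one sees by comparing coefficients. By (i) and (iii), we conclude that $G|U\ne0$ and $\ell\,w(G|U)=(\ell-1)(\ell-1+t)$. Hence $t\equiv1\pmod\ell$, which forces $t=1$ and $w(G|U)=\ell-1$.
\end{proof}

\section{The relation with ordinary partitions}

\begin{theorem}[Chan, Wang and Yang]\label{main}
Let $\ell\ge5$ be a prime, and for $\ell\ge 13$ let $h_\ell$ be given by \eqref{h}.
\begin{enumerate}[{\rm (a)}]
\item For $\ell=5,7,11$ we have $f_\ell=g_\ell$.
\item We have $f_{13}=g_{13}+26\,\eta(13\tau)^2/\eta(\tau)^2$.
\item For $\ell\ge17$, $h_\ell$ is a modular function on $\Gamma_0(\ell)$. It has a simple zero at $\infty$ and a pole of order $(\ell+1)(\ell-13)/24$ at $0$. The product $h_\ell(\tau)(\eta(\tau)\eta(\ell\tau))^{\ell-13}$ is a holomorphic modular form of weight $\ell-13$ on $\Gamma_0(\ell)$, of order $(\ell-1)(\ell-11)/24$ at $\infty$.
\item The coefficients of $h_{17}$, $h_{19}$ and $h_{23}$ are divisible by $170$, $266$ and $506$, respectively.
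\item For $\ell\ge13$ there is a cusp form $F_\ell\not\equiv0\pmod\ell$ of weight $\ell-1$ on $\SL$, with integer coefficients, such that $f_\ell-g_\ell\equiv\ell F_\ell\pmod{\ell^2}$. For $\ell\ge17$ we also have $h_\ell\equiv\ell F_\ell\pmod{\ell^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\ell=5,7,11$ we have $m\le0$, so \eqref{pp} has no principal part. Lemma \ref{transfer} with $\mathfrak p=0$ gives (a).

From now on let $\ell\ge13$. By (B), $e_\ell$ is a modular function of order $m\ge1$ at $\infty$. Moreover,
$$e_\ell^*=2\left(\frac{\eta(\tau)}{\eta(\ell\tau)}\right)^{\ell-11}=2q^{-m}(q;q)_\infty^{\ell-11}\big(1+O(q^\ell)\big).$$
Thus $h_\ell$ is a modular function with $h_\ell\in q\Z[[q]]$ and $h_\ell^*\in R((q))$. By \eqref{pp},
\begin{equation}\label{key}
h_\ell^*=q^{-m}(q;q)_\infty\Big[\,2-2(q;q)_\infty^{\ell-12}+(\ell-1)q^{\nu-1}+O(q^\nu)\Big]+O(1).
\end{equation}
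The bracket begins with $2(\ell-12)q$.

For $\ell=13$ we have $m=1$, so \eqref{key} has no principal part. Lemma \ref{transfer} with $\mathfrak p=0$ gives (b).

For $\ell\ge17$ we have $m\ge4$, so $h_\ell$ has a pole of order $m-1=(\ell+1)(\ell-13)/24$ at $0$. Since $c\phi_\ell(1)=\ell^2$,
\begin{equation}\label{first}
h_\ell=\ell\big(\ell-p(\ell-\delta)\big)q+O(q^2).
\end{equation}
Here $\ell-\delta\le5$, so $p(\ell-\delta)\le7$ and the zero at $\infty$ is simple. By (B), the form $(\eta(\tau)\eta(\ell\tau))^{\ell-13}$ has weight $\ell-13$, trivial character and order $m-1$ at both cusps. This proves (c).

Theorem \ref{cong} with $k=p=\ell$ gives $f_\ell\equiv1\pmod{\ell^2}$. Also $g_\ell=1+\ell\,(u|U)$, where $u=\eta(\ell^2\tau)/\eta(\tau)\equiv\Delta^\delta\pmod\ell$. Therefore
$$f_\ell-g_\ell\equiv-\ell\,(\Delta^\delta|U)\pmod{\ell^2}.$$
By Lemma \ref{filtration} and (iv), $-\Delta^\delta|U$ reduces to a non-zero element of $\Delta\Mt_{\ell-13}$, which we lift to a cusp form $F_\ell$. Since $e_\ell\equiv0\pmod{\ell^2}$ for $\ell\ge17$, this proves (e).

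Finally, let $\ell=17,19$ or $23$. Then $r=\ell-12$ is the prime $5$, $7$ or $11$, and the modulus in (d) is $2r\ell$. The pair $(m,\nu)$ is $(4,8)$, $(6,9)$ or $(11,11)$, so $m\le r$ and $m\le\nu$. By the binomial theorem,
$$2-2(q;q)_\infty^r\equiv2-2(q^r;q^r)_\infty=O(q^m)\pmod{2r}.$$
The term $(\ell-1)q^{\nu-1}$ is also $O(q^m)$, except when $\ell=23$, and then its coefficient is $2r$. Hence the principal part of \eqref{key} is divisible by $2r$. Applying Lemma \ref{transfer} to prime ideals of $R$ above $2$ and above $r$, we find that $2r$ divides every coefficient of $h_\ell$. So does $\ell$, by (e), and (d) follows.
\end{proof}

\begin{rem}
In \cite{CWY}, part (e) is stated for $h_\ell$ with $\ell>11$, while $h_\ell$ is defined only for $\ell\ge17$. With the definition \eqref{h} one has $h_{13}=0$. The non-trivial assertion at $\ell=13$ is the one about $f_{13}-g_{13}$ included above. Another description of $F_\ell$ modulo $\ell$, in terms of Hecke traces, is given by K. Bringmann, W. Craig and K. Ono \cite{BCO}.
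\end{rem}

\begin{rem}
The moduli in (d) are best possible, since they are the leading coefficients in \eqref{first}. For $\ell\ge29$ we have $\delta>\ell$, and the leading coefficient is $\ell^2$. By (e), the greatest common divisor of the coefficients of $h_\ell$ is then exactly $\ell$. So (d) has no analogue for larger primes.
\end{rem}

\end{document}
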